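\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\sV}{{}^*V}
\newcommand{\sN}{{}^*\mathbb N}
\newcommand{\sP}{{}^*\mathcal P(\Omega)}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}
\newcommand{\done}{\quad$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Short Proofs on the Compactness of Loeb Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\centerline{Abstract}
\small
Jin and Shelah showed that whether a hyperfinite Loeb space is compact varies
with its size, with the nonstandard universe and with the ambient set theory.
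We give a simpler proof. In \S1 all their compact examples are obtained from
one construction on a Cantor cube. In \S2 all their non-compact examples are
obtained by counting points, with no stationary sets, $\Delta$-systems or
Fubini computations. One boundary case of their random real theorem is false,
and we correct it.
\end{quote}

\setcounter{section}{-1}
\section{Introduction}

Ross [R2] asked: {\em Is every Loeb probability space compact?} An atomic
counterexample was found by Aldaz [A]. Jin and Shelah [JS] settled the atomless
case by proving one list of conditions that make a hyperfinite Loeb space
compact and another list of conditions that make it non-compact. The purpose of
this paper is to prove both lists by short arguments. No result of [JS] is used.

A family of sets is {\em compact} if each of its subfamilies with the finite
intersection property (f.i.p.) has a common point. A probability space
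$(X,\Sigma,P)$ is {\em compact} if some compact family $\C\subseteq\Sigma$ is
{\em inner-regular}, that is,
\[P(A)=\sup\{P(K):K\in\C,\ K\subseteq A\}\qquad(A\in\Sigma).\]

The setting is that of [JS]. We work in a model $\M$ of ZFC, and $\N$ denotes a
ground model when $\M$ is a forcing extension. The superstructure over
$\mathbb N$ is $V$. A nonstandard universe $\sV$ is the part of finite rank of
an elementary extension of $(V,\in)$, and is always $\omega_1$-saturated. The
letter $\Omega$ stands for a {\em hyperfinite Loeb space}: a set
$\{0,\ldots,H-1\}$, with $H\in\sN$ infinite, carrying the complete Loeb measure
$L$ of the normalized counting measure. Its algebra of internal subsets is $\sP$.

The positive results of \S1 are the following. Numbers attached to [JS] refer
to the arXiv version.

{\em Corollary 3} ([JS, 2--5 and 8]): Every $\Omega$ in $\sV$ is compact in each
of these cases.
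\begin{itemize}
\item[(a)] All sets of fewer than $2^\omega$ reals are null (as under CH or MA),
$\sV$ is $2^\omega$-saturated, and $|\sN|=2^\omega$.
\item[(b)] $\M$ is an extension of $\N$ by $\kappa$ Cohen reals, and
$|\sN|\leqslant\kappa$.
\item[(c)] $\kappa$ is a strong limit of cofinality $\omega$,
$|\sN|=2^\kappa=\kappa^+$, and $\sV$ is $\kappa^+$-saturated.
\end{itemize}

{\em Corollary 4} ([JS, 6 and 7]): Let $\sV$ satisfy the $\aleph_0$-special model
axiom, and let $|\sN|$ be a strong limit of cofinality $\theta$. Every $\Omega$
in $\sV$ is compact if the reals are an increasing union of $\theta$ null sets,
or if $\M$ is an extension by at least $\theta$ Cohen reals.

The negative results of \S2 are the following.

{\em Corollary 7} ([JS, 9--12]): Let $|\Omega|$ be regular or a strong limit, and
let $\theta$ be its cofinality. Then $\Omega$ is not compact if
$\mu^\omega<\theta$ for all $\mu<\theta$, or if $\M$ is an extension by
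$\kappa\geqslant\max(\theta,\omega_2)$ random reals.

{\em Corollary 8} ([JS, 13]): If $\lambda^\omega=\lambda>|V|$, then in some $\sV$
all hyperfinite Loeb spaces are non-compact and of size $\lambda$.

Theorem 12 of [JS] also allows $\kappa=\omega_1$. It is false in that case, as
we show after Corollary 7. With this necessary exception, every result of [JS]
is recovered in full.

\medskip

There are three arguments. Here is what each owes to earlier work and what it
saves.

Theorem 2 keeps the construction of [JS, Theorem 2], but runs it on an arbitrary
Cantor cube and uses the compactness of the cube. This makes the separate
constructions for [JS, Theorems 6 and 8] unnecessary, including the long
diagonalization in the latter. The null sets to which we apply it are familiar
from the theory of precalibers of measure algebras; see [DP], [F, \S525] and
[Sh2, 1.13].

Theorem 5 is a statement of a known kind, going back to Haydon [H] and Shelah
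[Sh1]. Its use of upper projections to add one pair to an independent system
comes from the proof of [JS, Theorem 9], which credits [Sh1]. That proof
presses down on a stationary set and thins it repeatedly. The usual
measure-theoretic route uses Maharam's theorem and a $\Delta$-system or free set
argument (see [H], [P], [F, \S531]). We take a maximal system over each element
of the measure algebra and close off once. Maximal independent families are an
old tool (see [BF]); the point here is that they remove all the thinning.

Theorem 6 shares with [JS, Theorems 11 and 12] the use of Maharam's theorem and
of a point random over an intermediate model. For Theorem 11, [JS] then extract
an independent system of pairs. The route through Plebanek's theorem on
precalibers [P] requires such an extraction too. We skip this step and count
the translates of the random point.

\medskip

We write ${}^I2$ for the Cantor cube with index set $I$, $+$ for its
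coordinatewise addition modulo $2$, and $\nu$ for the product measure on its
Baire sets. A subset of a cube is {\em null} if it lies in a Baire set of
measure zero. Each Baire set depends on countably many coordinates, and so is
approximated from inside by closed Baire sets. The set of subsets of $\theta$
of size $\theta$ is $[\theta]^\theta$. Background on Loeb measure, on
saturated and special models, and on Cohen and random forcing is in [L], [CK]
and [K] respectively.

\section{Towards Compact Spaces}

We begin with three facts. The first is a standard part of the Loeb
construction.

\medskip

{\bf Fact 1}: A measurable subset of $\Omega$ contains internal sets of measure
arbitrarily close to its own, and differs from some internal set by a null set.

\medskip

{\bf Fact 2}: For each infinite $\kappa\leqslant|\Omega|$ there is a map
$\pi:\Omega\to{}^\kappa2$ such that $L(\pi^{-1}Y)=\nu(Y)$ for all Baire sets $Y$.

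\medskip

Take $N$ with $4^N\leqslant H<4^{N+1}$, and let $U$ be the set of internal
$0$--$1$ sequences of length $N$. Then $|U|=|\Omega|$, so $U$, as an external
vector space over the two-element field, contains linearly independent vectors
$u_\alpha$ $(\alpha<\kappa)$. Let $\hat x\in U$ list the last $N$ binary digits
of $x$, and put $\pi(x)(\alpha)=u_\alpha\cdot\hat x \bmod 2$. Any $k$ of the
functionals $u_\alpha$ take each pattern of values on a fraction $2^{-k}$ of $U$.
Since $H/2^N$ is infinite, the corresponding subset of $\Omega$ has Loeb measure
$2^{-k}$. So $\pi$ preserves the measure of cylinders, and hence of Baire sets.

\medskip

{\bf Fact 3}: If $\kappa$ is infinite, $S\subseteq{}^\kappa2$ and
$2^{|S|}<\kappa$, then $S$ is null. Hence, if $|\Omega|$ is a strong limit, all
subsets of $\Omega$ of smaller size are null.

\medskip

Indeed, some countably infinite set $J$ of coordinates induces a single
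function on $S$, so $S$ lies in the null set $\{z:z\text{ is constant on }J\}$.
For the second statement apply this to images under $\pi$, with
$\kappa=|\Omega|$.

\begin{definition}
A sequence $\langle Z_i:i<\lambda\rangle$ of null subsets of a cube is a
$\theta$-cover if each point of the cube lies in all but fewer than $\theta$ of
the $Z_i$.
\end{definition}

\begin{theorem}
Let $\theta$ be uncountable, let $\omega\leqslant\kappa\leqslant|\Omega|$, and
let $\langle Z_i:i<\lambda\rangle$ be a $\theta$-cover of ${}^\kappa2$. Suppose
$\sP=\bigcup_{i<\lambda}\Sigma_i$, where every union of fewer than $\theta$ of
the $\Sigma_i$ is a compact family. Then $\Omega$ is compact.
\end{theorem}

\pf Take $\pi$ from Fact 2. For $i<\lambda$ and $n\geqslant1$ choose a closed
Baire set $F_{i,n}$ disjoint from $Z_i$ and an internal set
$b_{i,n}\subseteq\pi^{-1}F_{i,n}$, both of measure greater than $1-1/n$. By
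Fact 1 the family
\[\C=\{a\cap b_{i,n}:i<\lambda,\ a\in\Sigma_i,\ n\geqslant1\}\]
is inner-regular.

Suppose that the sets $a_t\cap b_{i_t,n_t}$ $(t\in T)$, with
$a_t\in\Sigma_{i_t}$, have f.i.p. Then so do the closed sets $F_{i_t,n_t}$, which
therefore have a common point. This point is in no $Z_{i_t}$, so there are fewer
than $\theta$ distinct indices $i_t$, and hence fewer than $\theta$ distinct sets
$b_{i_t,n_t}$. Thus all the $a_t$ and $b_{i_t,n_t}$ belong to a union of fewer
than $\theta$ of the $\Sigma_i$. They have f.i.p., so they have a common point.
\done

\begin{corollary}
Suppose $\theta$ is uncountable, $\sV$ is $\theta$-saturated, and for some
infinite $\kappa\leqslant|\Omega|$ the cube ${}^\kappa2$ has a $\theta$-cover of
length at least $|\sP|$. Then $\Omega$ is compact. In particular, every $\Omega$
is compact in cases {\rm(a), (b)} and {\rm(c)} of the Introduction.
\end{corollary}

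\pf For the first statement, let the $\Sigma_i$ in Theorem 2 be singletons.
Since $|\sP|\leqslant|\sN|$, it remains to find the covers.

(a) List ${}^\omega2$ as $\{z_j:j<2^\omega\}$. The sets
$Z_i=\{z_j:j\leqslant i\}$ form a $2^\omega$-cover.

(b) Let $c_i$ $(i<\kappa)$ be the Cohen reals, and let $Z\subseteq{}^\omega2$ be
a null dense $G_\delta$ set coded in $\N$. Any $z\in{}^\omega2$ lies in an
extension of $\N$ by countably many of the $c_i$. Every other $c_i$ is Cohen
over that extension, and so belongs to $Z+z$. Thus the sets $Z_i=Z+c_i$ form an
$\omega_1$-cover.

(c) Saturation gives $|\Omega|>\kappa$. A subset of ${}^\kappa2$ of size at most
$\kappa$ is a countable union of sets of size less than $\kappa$, so it is null
by Fact 3. List ${}^\kappa2$ in type $\kappa^+$ and take initial segments as
in (a).
\done

\noindent{\bf Remark:}\quad Theorem 2 of [JS] is the first statement with
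$\kappa=\omega$. Its hypothesis supplies closed sets $[T_{i,n}]$, and the
complements of the sets $\bigcup_n[T_{i,n}]$ form the required cover.

\medskip

A structure $\mathfrak A$ is {\em special} if it is the union of an elementary
chain of $\mu^+$-saturated structures $\mathfrak A_\mu$, where $\mu$ runs over
the infinite cardinals below $|\mathfrak A|$. The {\em $\aleph_0$-special model
axiom} [R1] says that infinite structures with an internal domain and finitely
many internal relations are special.

\begin{corollary}
Let $\sV$ satisfy the $\aleph_0$-special model axiom, and let $\lambda=|\sN|$ be
a strong limit of cofinality $\theta$. Suppose that ${}^\omega2$ is the union of
an increasing $\theta$-sequence of null sets, or that $\M$ is an extension of
$\N$ by at least $\theta$ Cohen reals. Then every $\Omega$ in $\sV$ is compact.
\end{corollary}

\pf By $\omega_1$-saturation each $\omega$-sequence in $\sN$ extends to a
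hyperfinite sequence, which is coded by an element of $\sN$. So
$\lambda^\omega=\lambda$ and $\theta>\omega$. There is a $\theta$-cover of
${}^\omega2$ of length $\theta$: use the given sequence, or the first $\theta$
sets from the proof of Corollary 3(b).

Write $x\mathrel\varepsilon y$ if the $x$-th binary digit of $y$ is $1$. Each
internal subset of $\Omega$ has a code $y$, that is, equals
$\{x:x\mathrel\varepsilon y\}$. The structure $\mathfrak A=(\sN,\varepsilon)$ is
special. Let the infinite cardinals $\lambda_i$ $(i<\theta)$ increase to
$\lambda$, and well-order $\sN$ in type $\lambda$. Let $\Sigma_i$ consist of the
subsets of $\Omega$ whose code lies in $\mathfrak A_{\lambda_i}$ and is among
the first $\lambda_i$ elements of $\sN$. The $\Sigma_i$ increase to $\sP$, and
each is compact because $\mathfrak A_{\lambda_i}\prec\mathfrak A$ is
$\lambda_i^+$-saturated. Since $\theta$ is regular, Theorem 2 applies.
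\done

\section{Towards non-compact spaces}

All the negative results come from the following property of $\Omega$.
\begin{itemize}
\item[$(*)_\theta$] For any null sets $Z_\alpha\subseteq\Omega$
$(\alpha<\theta)$ there is an $E\in[\theta]^\theta$ such that more than $\theta$
points of $\Omega$ lie outside $\bigcup_{\alpha\in E}Z_\alpha$.
\end{itemize}
It implies that $|\Omega|\neq\theta$, and that $\Omega$ is not the union of an
increasing $\theta$-sequence of null sets.

We write $\mathcal B$ for the measure algebra of $\Omega$ and $\bar A$ for the
class of $A$ in it. By the c.c.c., a $\sigma$-subalgebra of $\mathcal B$ is
closed under arbitrary joins and meets.

\begin{theorem}
Let $\theta$ be regular, with $\mu^\omega<\theta$ for all $\mu<\theta$. If
$\Omega$ is compact and $|\Omega|\geqslant\theta$, then $(*)_\theta$ holds.
\end{theorem}

\pf Let $\C$ be an inner-regular compact family, and let null sets $Z_\alpha$ be
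given. Take $\pi:\Omega\to{}^\theta2$ from Fact 2, and for $l=0,1$ put
\[A^l_\alpha=\{x:\pi(x)(\alpha)=l\},\qquad
\C^l_\alpha=\{K\in\C:K\subseteq A^l_\alpha\smallsetminus Z_\alpha\}.\]
For nonzero $c\in\mathcal B$, a {\em system over $c$} is a choice of sets
$K^0_\alpha\in\C^0_\alpha$ and $K^1_\alpha\in\C^1_\alpha$, for $\alpha$ in some
$E\subseteq\theta$, such that
\begin{equation}\label{ind}
c\wedge\bigwedge_{\alpha\in s}\bar K^{h(\alpha)}_\alpha\neq0
\qquad\text{for all finite }s\subseteq E\text{ and all }h\in{}^s2.
\end{equation}
By Zorn's lemma, fix a maximal system over each $c$, with index set $E_c$.

It suffices to show that $|E_c|=\theta$ for some $c$. For then each
$h\in{}^{E_c}2$ gives, by compactness, a point of
$\bigcap_{\alpha\in E_c}K^{h(\alpha)}_\alpha$. These $2^\theta$ points are
distinct and avoid $Z_\alpha$ for all $\alpha\in E_c$.

Suppose instead that $|E_c|<\theta$ for all $c$. Close off in $\omega_1$ steps
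to get a $\sigma$-subalgebra $\mathcal A\subseteq\mathcal B$ that contains, along
with each nonzero $c$, the elements $\bar A^0_\alpha$, $\bar K^0_\alpha$,
$\bar K^1_\alpha$ $(\alpha\in E_c)$ of the system over $c$. A
$\sigma$-subalgebra with $\mu\geqslant2$ generators has at most $\mu^\omega$
elements, and $\theta>\omega_1$ is regular, so $|\mathcal A|<\theta$. The
$\bar A^0_\beta$ are distinct, so we can fix $\beta$ with
$\bar A^0_\beta\notin\mathcal A$.

Let $K^+$ be the least element of $\mathcal A$ above $\bar K$. By
inner-regularity,
\[u_l=\bigvee\{K^+:K\in\C^l_\beta\}\geqslant\bar A^l_\beta\qquad(l=0,1).\]
If $u_0$ and $u_1$ were disjoint, we would have
$\bar A^0_\beta=u_0\in\mathcal A$. So there are $K^0\in\C^0_\beta$ and
$K^1\in\C^1_\beta$ with
\[c=(K^0)^+\wedge(K^1)^+\neq0.\]
Every nonzero $b\leqslant c$ in $\mathcal A$ meets both $\bar K^0$ and
$\bar K^1$, since otherwise $b$ could be removed from $(K^0)^+$ or $(K^1)^+$.
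As $c\in\mathcal A$, this applies to all the elements (\ref{ind}) of the system
over $c$, and also $\beta\notin E_c$. So $K^0,K^1$ can be added to that system at
index $\beta$, contrary to its maximality.
\done

\noindent{\bf Remark:}\quad The proof applies to any compact probability space
whose measure algebra has at least $\theta$ elements.

\medskip

The next theorem uses Maharam's theorem [M] in the following form.

\begin{quote}
{\bf Maharam's Theorem}\quad An atomless probability space has a subset of
positive measure whose normalized measure algebra is isomorphic, with its
measure, to that of ${}^\mu2$ for some infinite $\mu$.
\end{quote}

We also use the basic properties of an extension $\N[g]$ by $\kappa$ random
reals, $g\in{}^\kappa2$; see [K, \S3]. The forcing is c.c.c. Each
$\omega$-sequence of ordinals, and so each code for a sequence of Baire sets,
lies in $\N[g\res v]$ for some countable $v\subseteq\kappa$ in $\N$. The measure
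of a coded Baire set is absolute. Finally, for $S\subseteq\kappa$ in $\N$, the
point $g\res S$ is {\em random} over $\N[g\res(\kappa\smallsetminus S)]$: it
avoids all null Baire sets coded there.

\begin{theorem}
Let $\M=\N[g]$ be an extension by $\kappa\geqslant\omega_2$ random reals, and let
$\theta\leqslant\kappa$ be regular and uncountable. If $\Omega$ is compact and
$|\Omega|\geqslant\theta$, then $(*)_\theta$ holds.
\end{theorem}

\pf By Fact 1 the subset in Maharam's theorem can be taken internal. It is then
a copy of a compact hyperfinite Loeb space. It has size $|\Omega|$, because
finitely many copies of it cover $\Omega$, and $(*)_\theta$ for it implies
$(*)_\theta$ for $\Omega$. So we may identify $\mathcal B$ with the measure
algebra of ${}^\mu2$. Fact 2 gives $\theta$ orthonormal functions
$(-1)^{\pi(x)(\alpha)}$, while $L^2({}^\mu2)$ has dimension $\mu$. Hence
$\mu\geqslant\theta$.

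Let $\C$ be an inner-regular compact family, and let null sets $Z_\alpha$ be
given. For $\alpha<\theta$, partition $\Omega$ into sets
$A^0_\alpha,A^1_\alpha$, with $A^l_\alpha$ corresponding to
$\{z:z(\alpha)=l\}$. Choose sets $K_{\alpha,n}\in\C$ $(n<\omega)$ that cover
almost all of $\Omega$, each contained in some
$A^l_\alpha\smallsetminus Z_\alpha$. Represent each by a Baire set
$Y_{\alpha,n}\subseteq\{z:z(\alpha)=l\}$, with the same $l$. Then
$\bigcup_nY_{\alpha,n}$ has measure one.

All the $Y_{\alpha,n}$ depend only on a set $I\supseteq\theta$ of $\theta$
coordinates. By the c.c.c.\ we may take $I\in\N$, and we regard them as subsets
of ${}^I2$. The sequence $\langle Y_{\alpha,n}:n<\omega\rangle$ is coded in
$\N[g\res v_\alpha]$ for some countable $v_\alpha\subseteq\kappa$. By the c.c.c.\
again, we may enlarge these sets so that
$\langle v_\alpha:\alpha<\theta\rangle\in\N$.

In $\N$ there are $E\in[\theta]^\theta$ and $S\subseteq\kappa$ of size $\theta$
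such that $S\cap v_\alpha=\emptyset$ for all $\alpha\in E$. If $\theta<\kappa$,
take $E=\theta$. If $\theta=\kappa$, split $\kappa$ into $\omega_1$ pieces of size
$\kappa$. Each $v_\alpha$ misses a piece, and since $\theta>\omega_1$ is regular,
$\theta$ of them miss the same piece.

Put $\N'=\N[g\res(\kappa\smallsetminus S)]$. A bijection in $\N$ between $S$ and
$I$ turns $g\res S$ into a point $r\in{}^I2$ random over $\N'$. Since $\nu$ is
translation invariant, every point
\[z=r+f,\qquad f\in{}^I2\cap\N,\]
is random over $\N'$ too.

Fix such a $z$. For each $\alpha\in E$, randomness gives an $n(\alpha)$ with
$z\in Y_{\alpha,n(\alpha)}$. Any finite intersection of these sets is coded in
$\N'$ and contains $z$, so it has positive measure. Hence the sets
$K_{\alpha,n(\alpha)}$ $(\alpha\in E)$ have f.i.p., and so have a common point
$x_z$. We have
\[x_z\in A^{z(\alpha)}_\alpha\smallsetminus Z_\alpha\qquad(\alpha\in E),\]
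so $x_z$ determines $z\res E$. As $f$ varies, $z\res E$ takes $(2^\theta)^{\N}$
values. This is more than $\theta$, since cardinals are preserved.
\done

\begin{corollary}
Let $|\Omega|$ be regular or a strong limit, with cofinality $\theta$. Suppose
that $\mu^\omega<\theta$ for all $\mu<\theta$, or that $\M$ is an extension of
$\N$ by $\kappa\geqslant\max(\theta,\omega_2)$ random reals. Then $\Omega$ is not
compact.
\end{corollary}

\pf If $|\Omega|$ is regular, then $|\Omega|=\theta$, which is uncountable by
saturation. If $|\Omega|$ is a strong limit, then by Fact 3 $\Omega$ is the union
of an increasing $\theta$-sequence of null sets, and in particular
$\theta>\omega$. In both cases $(*)_\theta$ fails. Apply Theorem 5 or Theorem 6.
\done

\noindent{\bf Remarks:}\quad (1) The first alternative gives
[JS, Theorems 9 and 10]. The second gives [JS, Theorem 11], where
$|\Omega|=\kappa$ is regular and $\kappa>(2^\omega)^{\N}\geqslant\omega_1$, and
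[JS, Theorem 12] for $\kappa>\omega_1$.

(2) The remaining case $\kappa=\omega_1$ of [JS, Theorem 12] is false. Add
$\omega_1$ random reals to a model of CH. Then CH still holds, so ${}^\omega2$ is
an increasing union of $\omega_1$ null sets. In the extension let
$\lambda=\beth_{\omega_1}$, and obtain $\sV$ from a special elementary extension
of $(V,\in)$ of size $\lambda$ (see [CK, \S5.1]). This universe is
$\omega_1$-saturated because $\cf(\lambda)>\omega$, it satisfies the
$\aleph_0$-special model axiom, and its infinite internal sets have size
$\lambda$. So each $\Omega$ has strong limit size of cofinality $\kappa$, yet is
compact by Corollary 4. The proof in [JS] needs $\cf(\lambda)$ of the countable
sets $v_\alpha$ to leave $\kappa$ coordinates unused, and this can fail when
$\kappa=\omega_1$.

(3) In an ultrapower by a nonprincipal ultrafilter on $\omega$ we have
$|\Omega|=|\sN|=2^\omega$. By Corollaries 3 and 7, such a space is compact under
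CH, and is not compact after $\omega_2$ random reals are added to a model of CH.

\begin{corollary}
If $\lambda^\omega=\lambda>|V|$, there is a $\sV$ in which every $\Omega$ has size
$\lambda$ and fails to be compact.
\end{corollary}

\pf Let $\theta=(2^\omega)^+$. Then $\theta<\lambda$, and $\theta$ satisfies the
hypothesis of Theorem 5. Build an elementary chain
$\langle W_\alpha:\alpha<\theta\rangle$ of elementary extensions of $(V,\in)$,
all of size $\lambda$, where $W_0$ has $\lambda$ integers. Let $W_{\alpha+1}$
realize the at most $\lambda^\omega=\lambda$ types over countable subsets of
$W_\alpha$. Let it also contain a hyperfinite set $S_\alpha$ that includes every
integer of $W_\alpha$ and has internal size less than every infinite integer of
$W_\alpha$. This is possible because any finitely many of these demands are met
by a finite set. Since $\cf(\theta)>\omega$, the union of the chain gives an
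$\omega_1$-saturated $\sV$.

Let $\Omega=\{0,\ldots,H-1\}$, with $H\in W_\beta$. For $\alpha\geqslant\beta$
the set $S_\alpha$ has internal size less than $\sqrt H$. So $S_\beta$ injects
into $\Omega$, whence $|\Omega|=\lambda$, and each
$\Omega\cap W_\alpha\subseteq S_\alpha$ is null. These null sets increase to
$\Omega$, so $(*)_\theta$ fails. By Theorem 5, $\Omega$ is not compact.
\done

Jin and Shelah close their paper with the conjecture that, consistently, no
hyperfinite Loeb space in any nonstandard universe is compact. The arguments
above do not decide it.

\end{document}
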